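\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\title{Classification of Riemannian odd generalized Einstein metrics on Lie groups of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:}
Cort\'es and David classified the odd generalized Einstein metrics on $3$-dimensional Lie groups. For positive definite metrics we remove the restriction on the dimension, allowing any left-invariant divergence. We determine all Lie groups which carry such a metric, and those on which the twisting $2$-form $F$ can be non-zero. Every such metric is locally the product of a Euclidean space and an explicit deformation of a bi-invariant metric on the Levi factor. The deformation is subject to one algebraic equation, which we solve when the Levi factor is simple or has dimension at most $8$. We also characterize the simply connected homogeneous spaces which carry a positive definite solution. In indefinite signature we show that every $4$-dimensional Lie group has an odd generalized Einstein metric with $F\neq 0$.

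\section{Introduction}

A Courant algebroid of type $B_n$ over an $n$-dimensional manifold $M$ is the bundle $E_{H,F}=TM\oplus T^*M\oplus\R$, with a Dorfman bracket twisted by a $3$-form $H$ and a $2$-form $F$ \cite{rubio}. A generalized metric in standard form amounts to a triple $(g,H,F)$, where $g$ is a pseudo-Riemannian metric. Together with a divergence operator $\delta$ it has a Ricci tensor $\Ric^\delta$ \cite{mario}. An \emph{odd generalized Einstein metric} on a Lie group is a left-invariant triple such that $\Ric^\delta=0$ for some left-invariant $\delta$. We call it \emph{Riemannian} if $g$ is positive definite.

Cort\'es and David \cite{cd} classified these metrics in dimension $3$. By their Theorems 1 and 2, a metric with $F\neq0$ exists unless the Lie algebra is $\R^3$ or $\fr e(2)$. The purpose of this paper is to treat all dimensions in the Riemannian case.

More is known when $F=0$. Dimension $3$ was settled in \cite{ck}. Cort\'es, Freibert and Galdeano \cite{cfg} reduced the Riemannian problem to the commutator ideal, and solved it for solvable groups and in dimension $4$. With the metric divergence, the case $F=0$ is the Bismut Ricci flat equation. Homogeneous examples were found in \cite{pr,lw,fls}. Chen, Yu, Chen and Ni \cite{cycn} recently split the Killing fields of a left-invariant Bismut Ricci flat metric on a compact semisimple group into fields which are parallel for the two Bismut connections. They deduced that on a compact simple group the metric is bi-invariant. They also parametrized the solutions for which $H$ is cohomologous to the Cartan form of a positive definite bi-invariant metric. Our Proposition \ref{split} is the odd version of their splitting. Below we allow any $F$, any Lie group, any class of $H$ and any left-invariant divergence.

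In Section \ref{sec-basic} we prove a Bochner formula for Killing sections of $E_{H,F}$ and use it to determine the possible divergences (Proposition \ref{divergence}). In Section \ref{sec-red} we describe all Riemannian odd generalized Einstein metrics on a Lie group in terms of those on its Levi factor (Theorem \ref{reduction}). This leads to our first main result.

\begin{thm}\label{main1}
A Lie group with Lie algebra $\fr g$ admits a Riemannian odd generalized Einstein metric if and only if
\begin{equation}\label{form}
\fr g\cong(\fr k\oplus\fr a)\ltimes_\rho\fr b,\qquad \rho:\fr k\oplus\fr a\to\fr{so}(\fr b),
\end{equation}
where $\fr k$ is compact semisimple or zero, $\fr a$ is abelian and $\fr b$ is an abelian ideal with a Euclidean scalar product. There is such a metric with $F\neq0$ if and only if, in addition, $\fr k\neq0$. In that case there are both divergence-free examples and examples with non-zero divergence.
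\end{thm}

Section \ref{sec-compact} deals with the compact simply connected group $K$ with Lie algebra $\fr k$. We attach an explicit left-invariant triple, called a \emph{model}, to a bi-invariant metric $Q$, a decomposition $\fr k=\fr k_1\oplus\fr k_2$ into ideals and a linear map $\Lambda=(\phi,\alpha):\fr k_2\to\fr k_1\oplus\R$ of norm less than $1$; see (\ref{model}). The results can be summarized as follows.

\begin{thm}\label{main2}
Up to diffeomorphism, the Riemannian odd generalized Einstein metrics on a simply connected group with Lie algebra (\ref{form}) are the products of a Euclidean space with the models on $K$ which satisfy the algebraic equation (\ref{E}).

i) If $\fr k$ is simple, the Riemannian odd generalized Einstein metrics on $K$ itself are exactly the triples $(Q,\,Q([\cdot,\cdot],\cdot),\,0)$ and
\[
g=Q-\alpha\otimes\alpha,\qquad H=-Q([\cdot,\cdot],\cdot)-\alpha\wedge d\alpha,\qquad F=d\alpha,
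\]
where $Q$ is a bi-invariant Riemannian metric and $\alpha\in\fr k^*$ satisfies $|\alpha|_Q<1$.

ii) If $\fr k=\fr{su}(2)\oplus\fr{su}(2)$, then (\ref{E}) holds if and only if $\Lambda$ has rank at most $1$, or $\phi$ is an isomorphism of Lie algebras, or $\alpha=0$ and the $Q$-adjoint $\phi^*$ is an isomorphism of Lie algebras.

In particular, the classification is explicit in all dimensions up to $8$.
\end{thm}

For $\fr k=\fr{su}(2)$, part i) recovers the positive definite metrics of \cite[Section 4.2]{cd}. For $F=0$ it is the rigidity theorem of \cite{cycn}. Metrics of the type listed in i) are known in string theory as magnetic deformations of WZW models \cite{ikop}. What we prove is that there are no others.

In Section \ref{sec-hom} we pass to homogeneous spaces. By a \emph{solution} we mean a triple with $\Ric^\delta=0$ for the metric divergence.

\begin{thm}\label{main3}
Every simply connected homogeneous Riemannian solution is the product of a Euclidean space and an invariant solution on a space $(P_1\times P_2)/L$ of the following type. The groups $P_1,P_2$ are compact, simply connected and possibly trivial, $L$ is closed and connected, and
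\begin{equation}\label{aligned}
Q_2(x_2,x_2)-Q_1(x_1,x_1)=\chi(x)^2,\qquad\forall\, x=(x_1,x_2)\in\fr l,
\end{equation}
for some bi-invariant Riemannian metrics $Q_i$ on $P_i$ and some homomorphism $\chi:\fr l\to\R$. If $F=0$, then $\chi=0$. Conversely, every space of this type has an invariant Riemannian solution, with $F=0$ if $\chi=0$.
\end{thm}

The case $\chi=0$ characterizes the simply connected manifolds which carry a homogeneous Bismut Ricci flat metric. Lauret and Will \cite{lw} proved existence for two simple factors, under an additional assumption. Our existence proof is a version of the coset constructions of \cite{gmm,sv}.

In Section \ref{sec-indef} we allow any signature and show that the exceptions found in dimension $3$ have no counterpart in dimension $4$.

\begin{thm}\label{main4}
Every $4$-dimensional Lie group admits an odd generalized Einstein metric with $F\neq0$.
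\end{thm}

Two problems are not settled here. We do not list the solutions of (\ref{E}) for non-simple $\fr k$ of dimension greater than $8$. We also do not know whether Theorem \ref{main4} holds in every dimension $n\geq4$. Proposition \ref{indef} proves it for two classes of Lie algebras of arbitrary dimension.

\section{Odd generalized metrics and Killing sections}\label{sec-basic}

\subsection{Basic definitions}

We use the conventions of \cite[Section 2]{cd}. Let $M$ be a connected manifold of dimension at least $2$, and let $H\in\Omega^3(M)$ and $F\in\Omega^2(M)$ satisfy $dF=0$ and $dH+F\wedge F=0$. For a section $s=X+\xi+\lambda$ of $E=E_{H,F}$, the anchor, scalar product and Dorfman bracket are given by $\pi(s)=X$, $\langle s,s\rangle=\xi(X)+\lambda^2$ and
\begin{equation}\label{dorfman}
[s,Y+\eta+\mu]=\mathcal L_X(Y+\eta+\mu)+i_Y\beta_s+2\mu\gamma_s-\gamma_s(Y),
\end{equation}
where
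\[
\beta_s:=2\lambda F-i_XH-d\xi,\qquad\gamma_s:=d\lambda-i_XF .
\]
The operator $[s,\cdot]$ is a derivation of the bracket and of the scalar product, and $[s,t]+[t,s]=2d\langle s,t\rangle$.

If $H_0$ is a closed $3$-form, $b\in\Omega^2(M)$ and $\alpha\in\Omega^1(M)$, then
\begin{equation}\label{Phi}
\Phi(X+\xi+\lambda):=X+\xi+i_Xb-(2\lambda+\alpha(X))\alpha+\lambda+\alpha(X)
\end{equation}
is an isomorphism from $E_{H_0-db-\alpha\wedge d\alpha,\,d\alpha}$ to $E_{H_0,0}$. A transformation of this kind brings any generalized metric to the standard form
\[
E_-=\{X^-\mid X\in TM\},\qquad E_+=E_-^\perp=\{X^++\lambda\mid X\in TM,\ \lambda\in\R\},
\]
where $X^\pm:=X\pm g(X)$, and it preserves left-invariance \cite[Proposition 5]{cd}. We always use the standard form and identify the generalized metric with the triple $(g,H,F)$. In the Riemannian case $E_+$ is positive definite and $E_-$ is negative definite. The components of a section $s$ in $E_\pm$ are written $s_\pm$.

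A divergence operator is a linear map $\delta:\Gamma(E)\to C^\infty(M)$ such that $\delta(fs)=\pi(s)f+f\delta(s)$. The \emph{metric divergence} is $\delta^g:=\dv_g\circ\pi$. On a Lie group, a left-invariant $\delta$ is identified with its restriction to left-invariant sections. Divergence-free means that this restriction is zero.

\subsection{The Ricci tensors}

Throughout, $u$ denotes a section of $E_+$ and $v$ a section of $E_-$. Every Levi-Civita generalized connection $D$ satisfies
\[
D_vu=[v,u]_+,\qquad D_uv=[u,v]_- .
\]
Define bundle maps $A_u:E_-\to E_+$ and $A_v:E_+\to E_-$ by $A_u(v):=D_vu$ and $A_v(u):=D_uv$. If $D$ has divergence $\delta$ and curvature $R^D$, then $\Ric^{\delta,+}(v,u)$ is the trace of $R^D(\cdot,v)u$ on $E_+$, and $\Ric^{\delta,-}(u,v)$ is the trace of $R^D(\cdot,u)v$ on $E_-$. The equation $\Ric^\delta=0$ means that both vanish. We use the following expression, due to \v Severa and Valach \cite{sv}.

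\begin{lem}\label{ricci}
In any signature,
\begin{align*}
\Ric^{\delta,+}(v,u)&=\delta(D_vu)-\pi(v)\delta(u)-\tr(A_uA_v),\\
\Ric^{\delta,-}(u,v)&=\delta(D_uv)-\pi(u)\delta(v)-\tr(A_uA_v).
\end{align*}
\end{lem}

\begin{proof}
Let $T\in\mathrm{End}\,E_+$ be the map $w\mapsto D_wu$, so that $\tr T=\delta(u)$. For $w\in\Gamma(E_+)$ we have $[w,v]=D_wv-D_vw$. Hence
\[
R^D(w,v)u=D_w(D_vu)-(D_vT)w-A_uA_vw .
\]
Taking the trace gives the first formula. The second is proved in the same way.
\end{proof}

For $\delta=\delta^g$ the two expressions agree, since $\dv[X,Y]=X\dv Y-Y\dv X$. Define $H_X$ and $F^\sharp$ by $g(H_XY,Z)=H(X,Y,Z)$ and $g(F^\sharp X,Y)=F(X,Y)$, and let $\nabla$ be the Levi-Civita connection of $g$.

\begin{cor}\label{classical}
A triple is a solution if and only if $d^*H=0$ and, for all $X,Y$,
\begin{align}
\Ric^g(X,Y)&=-\tfrac14\tr(H_XH_Y)+g(F^\sharp X,F^\sharp Y),\label{einstein}\\
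\tr\big(Z\mapsto(\nabla_ZF^\sharp)X\big)&=-\tfrac12\tr(F^\sharp H_X).\label{maxwell}
\end{align}
\end{cor}

\begin{proof}
From (\ref{dorfman}),
\begin{align*}
D_{X^-}Y^+&=(\nabla_XY-\tfrac12H_XY)^++F(X,Y),& D_{X^-}1&=-(F^\sharp X)^+,\\
D_{X^+}Y^-&=(\nabla_XY+\tfrac12H_XY)^-,& D_1Y^-&=-(F^\sharp Y)^-.
\end{align*}
Insert these in Lemma \ref{ricci}, at a point where $\nabla X=\nabla Y=0$. Then $\Ric^{\delta^g,+}(X^-,Y^+)$ equals
\[
\Ric^g(X,Y)+\tfrac14\tr(H_XH_Y)-g(F^\sharp X,F^\sharp Y)-\tfrac12\tr\big(Z\mapsto(\nabla_ZH)_XY\big).
\]
The last term is skew-symmetric and the others are symmetric. Similarly, $\Ric^{\delta^g,+}(X^-,1)$ is the right-hand side of (\ref{maxwell}) minus its left-hand side.
\end{proof}

\subsection{Killing sections}

A section $s=X+\xi+\lambda$ is \emph{Killing} if $[s,\cdot]$ preserves $\Gamma(E_-)$, and hence also $\Gamma(E_+)$. By (\ref{dorfman}),
\[
[s,Y^-]=[X,Y]^--(\mathcal L_Xg)(Y,\cdot)+i_Y\beta_s-\gamma_s(Y).
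\]
So $s$ is Killing if and only if
\begin{equation}\label{killing}
\mathcal L_Xg=0,\qquad d\lambda=i_XF,\qquad d\xi=2\lambda F-i_XH .
\end{equation}
In that case $[s,\cdot]=\mathcal L_X$, and differentiating (\ref{killing}) shows that $X$ preserves $F$ and $H$. On the other hand,
\begin{equation}\label{adjoint}
\langle[s,v],u\rangle=\langle v,D_us_-\rangle-\langle D_vs_+,u\rangle .
\end{equation}
So $s$ is Killing if and only if $A_{s_+}$ and $A_{s_-}$ are adjoint to each other. In particular, a section $w$ of $E_+$ or of $E_-$ is Killing if and only if $A_w=0$. We then call $w$ \emph{parallel}.

\begin{lem}\label{bochner}
For a Killing section $s$ of a Riemannian triple and any divergence operator $\delta$,
\[
\Ric^{\delta,+}(s_-,s_+)=\delta(D_{s_-}s_+)-\pi(s_-)\delta(s_+)+\|A_{s_-}\|^2 .
\]
The last term is non-negative. It vanishes identically if and only if $s_+$ and $s_-$ are both parallel.
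\end{lem}

\begin{proof}
Let $(u_a)$ be an orthonormal frame of $E_+$. By (\ref{adjoint}),
\[
-\tr(A_{s_+}A_{s_-})=-\sum_a\langle A_{s_-}u_a,A_{s_-}u_a\rangle=:\|A_{s_-}\|^2 .
\]
Now use Lemma \ref{ricci} and the fact that $E_-$ is negative definite.
\end{proof}

\subsection{The generalized Einstein equation}

\begin{prop}\label{divergence}
Let $(g,H,F)$ be a left-invariant Riemannian triple on a Lie group $G$. Let $\delta$ be given on left-invariant sections by $\langle e,\cdot\rangle$, where $e$ is left-invariant. Then $\Ric^\delta=0$ if and only if $(g,H,F)$ is a solution and $e_+,e_-$ are parallel. In that case $G$ is unimodular.
\end{prop}

\begin{proof}
Take $u,v$ left-invariant. If $e_+$ and $e_-$ are parallel, then $\delta(D_vu)=-\langle D_ve_+,u\rangle=0$, and likewise $\delta(D_uv)=0$. By Lemma \ref{ricci}, $\Ric^\delta$ then equals the Ricci tensor $\Ric^0$ for zero divergence.

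Suppose that $\Ric^\delta=0$. Subtracting the two formulas of Lemma \ref{ricci} gives $0=\langle e,[v,u]\rangle=\langle[e,v],u\rangle$, so $e$ is Killing. The function $\delta(e_+)$ is constant, and $\delta(D_{e_-}e_+)=\langle e_+,D_{e_-}e_+\rangle=0$. By Lemma \ref{bochner}, $e_+$ and $e_-$ are parallel. Thus $\Ric^0=0$.

The $1$-form $\theta:=\tr\ad$ is closed, so it is a Killing section. By Lemma \ref{bochner} with zero divergence, $\theta_-=-\frac12(\theta^\sharp)^-$ is parallel. Hence $\theta^\sharp$ is a left-invariant Killing vector field, $\ad_{\theta^\sharp}$ is skew-symmetric, and $|\theta|^2=\tr\ad_{\theta^\sharp}=0$. So $G$ is unimodular and $\delta^g$ is the zero divergence. Therefore the triple is a solution.

Conversely, let the triple be a solution. What we just proved applies to the left-invariant divergence $\delta^g$ and gives $\Ric^0=0$. The first paragraph completes the proof.
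\end{proof}

By (\ref{killing}), the admissible divergences are therefore given by $e=X^-+Y^++\lambda$, where $\ad_X$ and $\ad_Y$ are skew-symmetric and
\[
i_XF=i_YF=0,\qquad d(g(X))=i_XH,\qquad d(g(Y))=2\lambda F-i_YH .
\]
These conditions are linear. It remains to find the left-invariant Riemannian solutions. This is a problem on the Lie algebra, so we may assume that $G$ is simply connected.

\section{The reduction to the Levi factor}\label{sec-red}

We use the following results of Cheeger and Gromoll \cite{cg}. A homogeneous Riemannian manifold with $\Ric^g\geq0$ is a Riemannian product $M_0\times\R^d$ with $M_0$ compact, and its isometry group is the product of the isometry groups of the factors.

\begin{lem}\label{product}
A homogeneous Riemannian solution is the product of a compact homogeneous solution $M_0$ and a Euclidean space $\R^d$. The forms $H$ and $F$ are pulled back from $M_0$. Conversely, every such product is a solution.
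\end{lem}

\begin{proof}
By (\ref{einstein}), $\Ric^g\geq0$, so the splitting theorem applies. If $Z$ is tangent to $\R^d$, then $\Ric^g(Z,Z)=0$, and (\ref{einstein}) gives $i_ZH=0$ and $i_ZF=0$. Then $\mathcal L_ZF=0$ and $\mathcal L_ZH=-i_Z(F\wedge F)=0$. So $H$ and $F$ come from $M_0$. The equations of Corollary \ref{classical} on the product are equivalent to those on $M_0$.
\end{proof}

\begin{thm}\label{reduction}
The left-invariant Riemannian solutions on $G$ are exactly the triples
\[
g=p^*g_K+g_0,\qquad H=p^*H_K,\qquad F=p^*F_K
\]
obtained from the following data:

1) a decomposition $\fr g=(\fr k\oplus\fr a)\ltimes_\rho\fr b$ as in (\ref{form}), and a Euclidean scalar product $g_0$ on $\fr a\oplus\fr b$, extended by zero on $\fr k$, for which $\fr a\perp\fr b$ and $\rho$ is skew-symmetric;

2) a left-invariant Riemannian solution $(g_K,H_K,F_K)$ on the simply connected group $K$ with Lie algebra $\fr k$;

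3) a homomorphism $\varphi:\fr a\to\fr k$ such that $\ad\varphi(\fr a)$ preserves $g_K$, $H_K$ and $F_K$.

Here $p(x+a+b):=x+\varphi(a)$. The resulting solution is isomorphic to the product of $(K,g_K,H_K,F_K)$ and a Euclidean space.
\end{thm}

\begin{proof}
Given such data, let $G=(K\times\fr a)\ltimes\fr b$ act on $K\times\fr a\times\fr b$ by
\[
(k,a,b)\cdot(k',a',b'):=\big(kk'\exp\varphi(a),\ a+a',\ b+\rho(k,a)b'\big).
\]
This action is simply transitive and preserves the product solution. The orbit map of $(1,0,0)$ pulls that solution back to the stated triple.

Conversely, let a solution be given. Write $G=M_0\times\R^d$ as in Lemma \ref{product}, and let $G=K\ltimes R$ be a Levi decomposition. The natural homomorphism from $\fr g$ to the compact Lie algebra $\fr{isom}(M_0)\oplus\fr{so}(d)$ has reductive image, and its kernel consists of translations of $\R^d$. So $K$ is compact, and the ideal $\fr b:=[\fr g,\fr r]$ consists of translations.

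The group $K$ fixes a point $o\in\R^d$. After conjugating $K$, we may assume that $M_0\times\{o\}$ contains the identity of $G$. Since $R$ is contractible, the closed manifolds $K$ and $M_0$ are homotopy equivalent, so they have the same dimension. As $K$ acts freely on $M_0\times\{o\}$, we get $K=M_0\times\{o\}$. Thus $M_0$ is a left-invariant solution on $K$, and evaluation at $o$ identifies $\fr r$ with $\R^d$. Let $g_0$ be the induced scalar product on $\fr r$, and let $\fr a$ be the orthogonal complement of $\fr b$ in $\fr r$.

Since $\fr b$ is an ideal, it is preserved by the linear parts of the elements of $\fr g$, which are skew-symmetric. Hence $\fr k+\fr a$ is the stabilizer of the affine subspace $o+\fr b^\perp$, and it is a subalgebra complementary to $\fr b$. It follows that $[\fr k+\fr a,\fr a]\subset\fr b\cap(\fr k+\fr a)=0$. This proves 1).

The action of $\exp(ta)$, $a\in\fr a$, on $M_0=K$ commutes with left translations. It is therefore the right translation by $\exp t\varphi(a)$, for a homomorphism $\varphi$ as in 3). Finally, the vector $x+a+b\in\fr g$ has components $x+\varphi(a)$ along $M_0$ and $a+b$ along $\R^d$. This gives the formulas for $g$, $H$ and $F$.
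\end{proof}

\section{The classification when $\fr g$ is compact semisimple}\label{sec-compact}

\subsection{The models}\label{sec-models}

Let $K$ be a compact simply connected group with Lie algebra $\fr k$. Fix a decomposition $\fr k=\fr k_1\oplus\fr k_2$ into ideals, either of which may be zero, and an invariant Euclidean scalar product $Q$. Put
\[
\kappa:=Q|_{\fr k_1}-Q|_{\fr k_2},\qquad H_0:=\kappa([\cdot,\cdot],\cdot).
\]
Let $\Lambda=(\phi,\alpha):\fr k_2\to\fr k_1\oplus\R$ be linear, and extend $\phi$ and $\alpha$ by zero on $\fr k_1$. Define $b(X,Y):=Q(\phi X,Y)-Q(X,\phi Y)$ and
\begin{equation}\label{model}
\begin{aligned}
g&:=Q-Q(\phi\,\cdot,\cdot)-Q(\cdot,\phi\,\cdot)-\alpha\otimes\alpha,\\
H&:=H_0-db-\alpha\wedge d\alpha,\qquad F:=d\alpha .
\end{aligned}
\end{equation}
For $y\in\fr k_1$ and $z\in\fr k_2$ we have $g(y+z,y+z)=|y-\phi z|^2+|z|^2-|\Lambda z|^2$. So $g$ is positive definite if and only if $\Lambda$ has operator norm less than $1$. In that case we call (\ref{model}) a \emph{model}.

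Consider the Lie algebra $\fr q:=\fr k\oplus\R$ with the invariant scalar product $\kappa(x,x)+\lambda^2$. It is the orthogonal sum of the negative definite subspace $\fr q_-:=\{z+\Lambda z\mid z\in\fr k_2\}$ and the positive definite subspace $\fr q_+:=\fr q_-^\perp$. Let $(u_a)$ and $(v_j)$ be orthonormal bases of $\fr q_+$ and $\fr q_-$.

\begin{prop}\label{models}
A model is a solution if and only if
\begin{equation}\label{E}
\sum_{a,j}[u_a,v_j]_+\otimes[u_a,v_j]_-=0\quad\text{in }\fr q_+\otimes\fr q_- .
\end{equation}
This holds whenever $\Lambda$ has rank at most $1$.
\end{prop}

\begin{proof}
We use a well known trivialization of $E_{H_0,0}$; see \cite{abm}. For a left-invariant field $X$ and a right-invariant field $Y$ put
\[
\sigma(X):=X+\kappa(X),\qquad\tau(Y):=Y-\kappa(Y).
\]
Since $d(\kappa(X))=-i_XH_0$ and $d(\kappa(Y))=i_YH_0$, formula (\ref{dorfman}) gives $[\sigma(X),\cdot]=\mathcal L_X$ and $[\tau(Y),\cdot]=\mathcal L_Y$. So the sections $\sigma(X)$, $1$, $\tau(Y)$ span a Lie algebra, and
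\begin{equation}\label{triv}
E_{H_0,0}=K\times\fr d,\qquad\fr d=\fr q\oplus\bar{\fr k}.
\end{equation}
This is an orthogonal sum of ideals. The ideal $\bar{\fr k}$ consists of the sections $\tau(Y)$ and has scalar product $-\kappa$.

At the identity, the isomorphism (\ref{Phi}) sends $(y+z)^-$ to $\sigma(z+\phi z)+\alpha(z)+\tau(y-\phi z)$. As $\fr k_1$ and $\fr k_2$ are ideals, left-invariance gives $\Phi(E_\pm)=K\times\fr d_\pm$, where
\[
\fr d_+:=\fr q_+\oplus\bar{\fr k}_2,\qquad\fr d_-:=\fr q_-\oplus\bar{\fr k}_1 .
\]
The divergence $\delta^g$ vanishes on $\fr d$. So $\Ric^{\delta^g,+}(v,u)=-\tr(A_uA_v)$ for $u\in\fr d_+$ and $v\in\fr d_-$. The sections in $\bar{\fr k}_1$ and $\bar{\fr k}_2$ are parallel and commute with $\fr q$. Hence only $u\in\fr q_+$ and $v\in\fr q_-$ matter, and the trace can be computed in $\fr q$:
\[
\tr(A_uA_v)=\sum_{a,j}\langle u,[u_a,v_j]\rangle\,\langle v,[u_a,v_j]\rangle .
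\]
This proves the first claim.

Suppose that $\Lambda$ has rank at most $1$ and that $\fr k_2\neq0$, since otherwise (\ref{E}) is empty. Choose unit vectors $z\in\fr k_2$ and $w\in\fr k_1\oplus\R$ such that $\Lambda z\in\R w$ and $\Lambda(z^\perp)=0$. Choose the bases so that $u_0,v_0$ span the same plane as $w,z$. The other $u_a$ then span $w^\perp\subset\fr k_1\oplus\R$, and the other $v_j$ span $z^\perp\subset\fr k_2$. For $a,j\neq0$ we have
\[
[u_0,v_0]=[u_a,v_j]=0,\qquad[u_a,v_0]\in\fr q_+,\qquad[u_0,v_j]\in\fr q_- .
\]
So every term of (\ref{E}) vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{divergence} and Theorem \ref{reduction}, condition (\ref{form}) is necessary. If $\fr k=0$, Theorem \ref{reduction} gives solutions, and they are all flat with $H=F=0$.

If $\fr k\neq0$, apply Theorem \ref{reduction} with $\varphi=0$ to a model with $\fr k_1=0$ and $\alpha\neq0$. This model is a solution, and $d\alpha\neq0$ because $\fr k$ is perfect. By Proposition \ref{divergence}, zero divergence is admissible. The non-zero left-invariant section $e=1+2p^*\alpha$ satisfies (\ref{killing}). By Lemma \ref{bochner} with zero divergence, $e_+$ and $e_-$ are parallel. So $\langle e,\cdot\rangle$ is admissible too.
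\end{proof}

\subsection{The symmetries of a compact solution}

Let $(g,H,F)$ be a Riemannian solution on a compact simply connected manifold $M$. The vector fields preserving $g$, $H$ and $F$ form a compact Lie algebra $\fr s$. Let $\fr p:=[\fr s,\fr s]$ be its semisimple part.

\begin{prop}\label{split}
There are a decomposition $\fr p=\fr p_1\oplus\fr p_2$ into ideals and a bracket-preserving linear map $s:\fr p\to\Gamma(E)$ with the following properties. Each $s(Y)$ is Killing, $\pi s(Y)=Y$, and
\[
s(\fr p_1)\subset\Gamma(E_-),\qquad s(\fr p_2)\subset\Gamma(E_+).
\]
The functions $\langle s(Y),s(Y')\rangle$ are constant. They define invariant Euclidean scalar products $Q_1=-\langle s(\cdot),s(\cdot)\rangle$ on $\fr p_1$ and $Q_2=\langle s(\cdot),s(\cdot)\rangle$ on $\fr p_2$.
\end{prop}

\begin{proof}
For $X\in\fr s$ the form $i_XF$ is closed. Let $\lambda_X$ be its primitive with mean value zero. The $2$-form $\omega_X:=2\lambda_XF-i_XH$ is closed, because $dH=-F\wedge F$. For $Z\in\fr s$ we have $\lambda_{[Z,X]}=Z\lambda_X$, so $\omega_{[Z,X]}=\mathcal L_Z\omega_X$ is exact.

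Hence for $X\in\fr p$ the form $\omega_X$ has a coclosed primitive $\xi$. The section $t=X+\xi+\lambda_X$ is Killing by (\ref{killing}), and $\delta^g(t_+)=\frac12\dv(X+\xi^\sharp)=0$. Integrating the formula of Lemma \ref{bochner} over $M$ shows that $t_+$ and $t_-$ are parallel.

Let $\fr c_\pm$ be the space of parallel sections of $E_\pm$. Since $\pi(E_\mp)=TM$, scalar products of elements of $\fr c_\pm$ are constant. So $\fr c_\pm$ is a finite-dimensional Lie algebra under the Dorfman bracket. It has a definite invariant scalar product and is therefore compact. For $u\in\fr c_+$ and $v\in\fr c_-$, the section $[u,v]=-[v,u]$ lies in both $E_-$ and $E_+$, so it is zero.

Thus $\fr c:=\fr c_+\oplus\fr c_-$ is a compact Lie algebra, and $\pi:\fr c\to\fr s$ is a homomorphism whose image contains $\fr p$. Its kernel is central, because $[t,\cdot]=\mathcal L_{\pi(t)}$ for Killing sections. So $\pi$ maps $[\fr c,\fr c]=[\fr c_-,\fr c_-]\oplus[\fr c_+,\fr c_+]$ isomorphically onto $\fr p$. Let $s$ be the inverse map.
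\end{proof}

\subsection{The normal form}

The first assertion of the next lemma is a case of a theorem of Ozeki \cite{ozeki}. We include a short proof.

\begin{lem}\label{ozeki}
Let a compact simply connected group $P$ act almost effectively on $K$, and suppose that $P$ contains $K$ as the group of left translations. Then $P$ has a normal subgroup $N\cong K$ which acts simply transitively. If $\fr k$ is simple, one can take $N=K$.
\end{lem}

\begin{proof}
Let $L$ be the stabilizer of the identity. Multiplication $K\times L\to P$ is a diffeomorphism. So $L$ is connected and simply connected, and $\pi_3(K)\oplus\pi_3(L)\to\pi_3(P)$ is an isomorphism. These homotopy groups are free abelian, with one generator for each simple factor.

A non-zero term in the determinant of this isomorphism gives a bijection from the simple ideals of $\fr k\oplus\fr l$ to those of $\fr p$, such that each ideal projects non-trivially to its partner. These projections are injective. Since $\dim\fr k+\dim\fr l=\dim\fr p$, they are isomorphisms.

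Write $P=N\times N'$, where $N$ is the product of the partners of the factors of $K$. If a simple ideal of $\fr l$ projects onto an ideal of $\fr p$, the other simple ideals of $\fr l$ project to zero in it, because they commute with the first. The same holds for $\fr k$. So the projections $\iota:K\to N$ and $L\to N'$ are isomorphisms. Hence $L$ is the graph of a homomorphism $\psi:N'\to N$, and $N$ acts simply transitively.

The kernel of $\psi$ is finite, since the action is almost effective. Suppose that $\fr k$ is simple and that the projection $j:K\to N'$ is non-trivial. Then $\iota^{-1}\psi j$ induces an automorphism of $\fr k$. Every automorphism of a non-zero semisimple Lie algebra has a non-zero fixed vector \cite{bm}. Such a vector lies in $\fr k\cap\fr l=0$, a contradiction. So $j$ is trivial and $K=N$.
\end{proof}

\begin{thm}\label{normal}
Every left-invariant Riemannian solution on $K$ is mapped to a model by a diffeomorphism of $K$. If $\fr k$ is simple, the solution is itself a model.
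\end{thm}

\begin{proof}
The algebra $\fr p$ of Proposition \ref{split} contains the right-invariant vector fields. Apply Lemma \ref{ozeki} to the corresponding simply connected group, and pull the solution back by an orbit map $K\cong N\to K$. After this step, which is not needed for simple $\fr k$, the solution is still left-invariant and the right-invariant fields form an ideal of $\fr p$.

Intersecting this ideal with $\fr p_1$ and $\fr p_2$ gives a decomposition $\fr k=\fr k_1\oplus\fr k_2$, and $Q_1,Q_2$ give a bi-invariant metric $Q$. For a right-invariant field $Y$ let $\lambda_Y$ be the scalar component of $s(Y)$. Then
\begin{equation}\label{sY}
s(Y)=Y^-\quad(Y\in\fr k_1),\qquad s(Y)=Y^++\lambda_Y\quad(Y\in\fr k_2).
\end{equation}
Define a $1$-form $\alpha$ by $\alpha(Y):=-\lambda_Y$. It vanishes on $\fr k_1$. For right-invariant $Z$ we have $\mathcal L_Zs(Y)=s([Z,Y])$, so $\mathcal L_Z\alpha=0$ and $\alpha$ is left-invariant. By (\ref{killing}), $i_YF=d\lambda_Y=i_Yd\alpha$. Hence $F=d\alpha$.

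By (\ref{sY}), $g=Q$ on $\fr k_1$ and $g=Q-\alpha\otimes\alpha$ on $\fr k_2$. Define $\phi$ by $g(z,y)=-Q(\phi z,y)$ for $z\in\fr k_2$ and $y\in\fr k_1$. Then $g$ is given by (\ref{model}), and $\Lambda=(\phi,\alpha)$ has norm less than $1$ because $g$ is positive definite.

Let $(g,H',F)$ be the model defined by these data. By the proof of Proposition \ref{models}, $\Phi^{-1}\tau(Y)$ is a Killing section for this model. It lies in $E_-$ for $Y\in\fr k_1$ and in $E_+$ for $Y\in\fr k_2$. Its vector component is $Y$ and its scalar component is $-\alpha(Y)$, so it equals $s(Y)$. Thus $s(Y)$ satisfies the last equation of (\ref{killing}) for both $H$ and $H'$. This gives $i_YH=i_YH'$ for all right-invariant $Y$, and so $H=H'$.
\end{proof}

Proposition \ref{divergence}, Theorem \ref{reduction}, Proposition \ref{models} and Theorem \ref{normal} prove the first assertion of Theorem \ref{main2}. If $\fr k$ is simple, then $\fr k_2=0$ or $\fr k_1=0$. In both cases $\Lambda$ has rank at most $1$, and (\ref{model}) gives the two families in part i).

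\subsection{The case $\fr k=\fr{su}(2)\oplus\fr{su}(2)$}

We prove Theorem \ref{main2} ii). If $\fr k_1$ or $\fr k_2$ is zero, then $\Lambda$ has rank at most $1$. So let $\fr k_1\cong\fr k_2\cong\fr{su}(2)$.

Choose orthonormal bases $(z_1,z_2,z_3)$ of $\fr k_2$ and $(w_1,\dots,w_4)$ of $\fr k_1\oplus\R$ such that $\Lambda z_i=t_iw_i$ with $0\leq t_i<1$. Put $n_i:=1-t_i^2$. The vectors $u_i=w_i+t_iz_i$ and $u_4=w_4$ form an orthogonal basis of $\fr q_+$, and the vectors $v_i=z_i+t_iw_i$ form an orthogonal basis of $\fr q_-$. They satisfy $\langle u_i,u_i\rangle=-\langle v_i,v_i\rangle=n_i$ and $[u_i,v_i]=0$.

Let $f:=\langle[\cdot,\cdot],\cdot\rangle$. For cyclic permutations $(i,j,k)$ of $(1,2,3)$ put
\[
c:=f(z_1,z_2,z_3)\neq0,\qquad\nu:=f(w_1,w_2,w_3),\qquad\mu_i:=f(w_4,w_j,w_k).
\]
For any permutation $(i,j,k)$, with sign $\epsilon$, we then have
\begin{align*}
f(u_i,u_j,v_k)&=\epsilon(\nu t_k+ct_it_j),& f(u_4,u_j,v_k)&=\epsilon\mu_it_k,\\
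f(v_i,v_j,u_k)&=\epsilon(\nu t_it_j+ct_k),& f(u_4,v_j,v_k)&=\epsilon\mu_it_jt_k .
\end{align*}
Pairing (\ref{E}) with $u_i\otimes v_i$, $u_4\otimes v_i$ and $u_i\otimes v_j$ gives, respectively,
\begin{align}
&(\nu^2+c^2)t_i(t_j^2+t_k^2)+2\nu c\,t_jt_k(1+t_i^2)+t_i(\mu_j^2t_k^2n_j+\mu_k^2t_j^2n_k)=0,\label{s1}\\
&\mu_i\big(\nu t_i(t_j^2+t_k^2)+2ct_jt_k\big)=0,\label{s2}\\
&\mu_i\mu_jt_jt_k^2=0.\label{s3}
\end{align}
If $t_k=0$ and $t_it_j\neq0$, the left-hand side of (\ref{s1}) is positive. So rank $2$ does not occur. Assume now that all $t_i$ are positive. By (\ref{s3}) we may suppose that $\mu_1=\mu_2=0$.

Put $w:=[w_1,w_2]=\nu w_3+\mu_3w_4$ and $r:=\nu^2+\mu_3^2$. Then $\fr k_1$ is spanned by $w_1,w_2,w$, with $[w_2,w]=rw_1$ and $[w,w_1]=rw_2$. Moreover $\phi z_1=t_1w_1$, $\phi z_2=t_2w_2$ and $\phi z_3=\nu t_3w/r$, while $[z_1,z_2]=-cz_3$ and cyclically. It follows that $\phi$ is an isomorphism of Lie algebras if and only if
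\begin{equation}\label{iso}
t_1=t_2,\qquad\nu t_3=-c,\qquad rt_1^2=c^2 .
\end{equation}

$\bullet$ Case I): $\mu_3=0$. Then $w_4$ is central, so $\alpha=0$. With $x_i:=t_i^2$ and $m:=-2\nu c\,t_1t_2t_3/(\nu^2+c^2)$, equation (\ref{s1}) reads
\[
x_i(x_j+x_k)=m(1+x_i).
\]
If $x_1\neq x_2$, subtracting the equations for $i=1$ and $i=2$ gives $x_3=m$. The equations for $i=1$ and $i=3$ then give $x_1x_2=x_3$ and $x_1+x_2=1+x_3$. So $(1-x_1)(1-x_2)=0$, which is impossible. By symmetry all $t_i$ have a common value $t$, and (\ref{s1}) becomes $(\nu t+c)(ct+\nu)=0$. The first factor vanishes exactly when (\ref{iso}) holds. The second vanishes exactly when the map $\phi^*:w_i\mapsto tz_i$ is an isomorphism of Lie algebras.

$\bullet$ Case II): $\mu_3\neq0$. By (\ref{s2}), $2ct_1t_2=-\nu t_3(t_1^2+t_2^2)$. Inserting this in (\ref{s1}) for $i=3$ gives $c^2=\nu^2t_3^2$. Hence $\nu t_3=-c$ and $t_1=t_2$. Equation (\ref{s1}) for $i=1$ or $i=2$ now becomes $t_1n_3(rt_1^2-c^2)=0$. So the system is equivalent to (\ref{iso}).

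Conversely, suppose that $\phi$ or $\phi^*$ is an isomorphism of Lie algebras. Then $\phi$ is a homothety, so we can choose the bases with $z_1,z_2\in\ker\alpha$. This gives $\mu_1=\mu_2=0$, and the computations above show that (\ref{s1})--(\ref{s3}) hold in the cases listed. This proves ii).

The non-zero compact semisimple Lie algebras of dimension at most $8$ are $\fr{su}(2)$, $\fr{su}(2)\oplus\fr{su}(2)$ and $\fr{su}(3)$. The proof of Theorem \ref{main2} is complete.\qed

\section{The classification of homogeneous spaces}\label{sec-hom}

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma \ref{product} we may assume that the given space $M$ is compact. Let $P=P_1\times P_2$ be the simply connected group corresponding to the algebra $\fr p$ of Proposition \ref{split}. The orbit space of $P$ is simply connected and is a homogeneous space of a torus, so it is a point. Hence $M=P/L$, where the stabilizer $L$ of a point $o$ is connected.

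Let $\lambda_Y$ be the scalar component of $s(Y)$, so that $\lambda_{[Y,Z]}=Y\lambda_Z$. Then $\chi(Y):=\lambda_Y(o)$ is a homomorphism on $\fr l$. For $Y=Y_1+Y_2\in\fr l$ the vector component of $s(Y)$ vanishes at $o$. Therefore
\[
Q_2(Y_2,Y_2)-Q_1(Y_1,Y_1)=\langle s(Y),s(Y)\rangle(o)=\chi(Y)^2 .
\]
If $F=0$, each $\lambda_Y$ is constant by (\ref{killing}). Since $\fr p$ is perfect, $\lambda_Y=0$ for all $Y$, and so $\chi=0$.

Conversely, assume (\ref{aligned}) and let $n=\dim P/L$. Use the trivialization (\ref{triv}) on $P$, with $\kappa=Q_1-Q_2$ and $\fr d=\fr q\oplus\bar{\fr p}$. By (\ref{aligned}), $\hat{\fr l}:=\{x+\chi(x)\mid x\in\fr l\}$ is an isotropic subalgebra of $\fr q$. It acts on sections through the right translations by $L$, and it projects injectively to both $\fr p_1\oplus\R$ and $\fr p_2$. Put
\[
\fr d_+:=\big((\fr p_1\oplus\R)\cap\hat{\fr l}^\perp\big)\oplus\bar{\fr p}_2,\qquad
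\fr d_-:=\big(\fr p_2\cap\hat{\fr l}^\perp\big)\oplus\bar{\fr p}_1 .
\]
These subspaces are $L$-invariant. The first is positive definite of dimension $n+1$, the second is negative definite of dimension $n$, and
\[
\hat{\fr l}^\perp=\hat{\fr l}\oplus\fr d_+\oplus\fr d_-,\qquad[\fr d_+,\fr d_-]=0 .
\]

We now apply Courant reduction; compare \cite{bcg,sv}. If $t$ is an $L$-invariant section of $P\times\hat{\fr l}^\perp$, then $[t,x]=-[x,t]=0$ for all $x\in\hat{\fr l}$. Hence such sections are closed under the bracket, and those with values in $\hat{\fr l}$ form an ideal. The quotient is a transitive Courant algebroid
\[
E'=P\times_L(\fr d_+\oplus\fr d_-)
\]
over $P/L$, of signature $(n+1,n)$. As $P/L$ is simply connected, $E'$ is of type $B_n$ \cite{rubio,csx}. The subbundle $P\times_L\fr d_-$ is a generalized metric on it. Its standard form is a Riemannian triple, which is unique up to the sign of $F$. The connected group $P$ acts by automorphisms preserving the generalized metric, so it preserves the triple.

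Let $(e_a)$ and $(e_j)$ be bases of $\fr d_+$ and $\fr d_-$. Sections of $E'_+$ and $E'_-$ are equivariant functions $u=\sum u^ae_a$ and $v=\sum v^je_j$ on $P$. Since $e_a$ and $e_j$ are orthogonal and commute,
\[
D_vu=\sum_a\pi(v)(u^a)\,e_a,\qquad D_uv=\sum_j\pi(u)(v^j)\,e_j .
\]
The fields $\pi(e_a)$ preserve the Haar measure, which projects to a multiple of the Riemannian volume. So $\delta^g(u)=\sum_a\pi(e_a)u^a$. Lemma \ref{ricci} now gives
\[
\Ric^{\delta^g,+}(v,u)=\sum_{a,j}v^j\,[\pi(e_a),\pi(e_j)]\,u^a=0 .
\]
Thus the triple is a solution. If $\chi=0$, the constant section $1$ is a unit section of $E'_+\cap\ker\pi$ with $[1,\cdot]=0$. By (\ref{dorfman}), $F=0$.
\end{proof}

\section{Metrics of arbitrary signature}\label{sec-indef}

In this section $g$ may have any signature. The metric divergence of a left-invariant metric is left-invariant, so every left-invariant solution is an odd generalized Einstein metric.

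\begin{prop}\label{indef}
A Lie group with Lie algebra $\fr g$ has a left-invariant solution with $F\neq0$ in each of the following cases:

i) $\fr g$ is non-abelian and has a non-degenerate invariant scalar product;

ii) $\dim\fr g\geq4$, and there are ideals $\fr z\subset\fr h$ with $\dim\fr z=\mathrm{codim}\,\fr h=1$, $[\fr h,\fr h]\subset\fr z$ and $[\fr h,\fr z]=0$;

iii) $\fr g=\fr{aff}(\mathbb A)$, where $\mathbb A=\R\oplus\R$ or $\mathbb A=\mathbb C$.
\end{prop}

\begin{proof}
i) Let $Q$ be such a scalar product. Use (\ref{model}) with $\fr k_1=0$, $\fr k_2=\fr g$ and a small $\alpha$ such that $d\alpha\neq0$. Then $g$ is non-degenerate and $\fr g$ is unimodular, so the reduction to $\fr q$ in the proof of Proposition \ref{models} applies unchanged. Now $\fr q_+$ is spanned by one non-null vector $u$, and
\[
\tr(A_uA_v)=\langle[A_vu,u],u\rangle/\langle u,u\rangle=0 .
\]

ii) Put $\fr g^0=\fr g$, $\fr g^1=\fr h$, $\fr g^2=\fr z$ and $\fr g^i=0$ for $i\geq3$. Then $[\fr g^i,\fr g^j]\subset\fr g^{i+j}$. Choose $g$ such that $\fr z^\perp=\fr h$ and the induced scalar product on $\fr h/\fr z$ is indefinite. The Koszul formula gives $\nabla_{\fr g^i}\fr g^j\subset\fr g^{i+j}$. So the map $Z\mapsto R^g(Z,X)Y$ is nilpotent if $X$ or $Y$ lies in $\fr h$. Hence $\Ric^g=c\,\theta\otimes\theta$ for some $c\in\R$, where $\theta$ is a $1$-form with kernel $\fr h$.

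As $\fr h/\fr z$ is indefinite, there is a $1$-form $\alpha\notin\R\theta$ with $\alpha(\fr z)=0$ and $g^{-1}(\alpha,\alpha)=c$. Put $H=0$ and $F=\theta\wedge\alpha$. Then $F\wedge F=0$. Also $dF=0$, because $\theta$ is closed and $d\alpha$ vanishes on $\fr h$. The form $\theta$ is null and orthogonal to $\alpha$, so $g(F^\sharp X,F^\sharp Y)=c\,\theta(X)\theta(Y)$. This is (\ref{einstein}). Finally $F^\sharp\fr g^i\subset\fr g^{i+1}$, so $Z\mapsto(\nabla_ZF^\sharp)X$ is nilpotent and (\ref{maxwell}) holds.

iii) Here $\fr g=\mathbb A\times\mathbb A$ with $[(a,b),(a',b')]=(0,ab'-a'b)$. Put
\[
g((a,b),(a',b')):=\tr_{\mathbb A/\R}(ab'+a'b).
\]
The Levi-Civita connection is $\nabla_{(a,b)}(a',b')=(-aa',ab')$, and it is flat. The ideal $\fr n=0\times\mathbb A$ satisfies $\fr n^\perp=\fr n$. Let $H=0$, and let $F$ be the pull-back of an area form on $\fr g/\fr n$. Then $dF=0$, $F\wedge F=0$ and $F^\sharp\fr g\subset\fr n$, so (\ref{einstein}) holds. The map $Z\mapsto(\nabla_ZF^\sharp)X$ takes values in $\fr n$ and vanishes on $\fr n$, so (\ref{maxwell}) holds.
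\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
A non-solvable Lie algebra of dimension $4$ is $\fr{so}(3)\oplus\R$ or $\fr{so}(2,1)\oplus\R$, and Proposition \ref{indef} i) applies. By the classification in \cite{abdo}, a solvable one is isomorphic to $\fr{aff}(\R\oplus\R)$ or $\fr{aff}(\mathbb C)$, or it has a $3$-dimensional nilpotent ideal $\fr h$. The first two algebras are covered by iii).

If $\fr h$ is the Heisenberg algebra, apply ii) with $\fr z$ its centre. If $\fr h$ is abelian, choose $x\notin\fr h$. Since $\dim\fr h=3$, the map $\ad_x|_{\fr h}$ has a real eigenvector, and we apply ii) with $\fr z$ the line it spans.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abm} A. Alekseev, H. Bursztyn, E. Meinrenken: {\it Pure spinors on Lie groups}, Ast\'erisque 327 (2009), 131--199.

\bibitem{abdo} A. Andrada, M. L. Barberis, I. G. Dotti, G. P. Ovando: {\it Product structures on four dimensional solvable Lie algebras}, Homology Homotopy Appl. 7 (2005), 9--37.

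\bibitem{bm} A. Borel, G. D. Mostow: {\it On semi-simple automorphisms of Lie algebras}, Ann. of Math. 61 (1955), 389--405.

\bibitem{bcg} H. Bursztyn, G. R. Cavalcanti, M. Gualtieri: {\it Reduction of Courant algebroids and generalized complex structures}, Adv. Math. 211 (2007), 726--765.

\bibitem{cg} J. Cheeger, D. Gromoll: {\it The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971), 119--128.

\bibitem{csx} Z. Chen, M. Sti\'enon, P. Xu: {\it On regular Courant algebroids}, J. Symplectic Geom. 11 (2013), 1--24.

\bibitem{cycn} Z. Chen, J. Yu, H. Chen, J. Ni: {\it Generalized scalar curvature and Ricci flow on compact Lie groups}, arXiv:2610.03795.

\bibitem{cd} V. Cort\'es, L. David: {\it Classification of odd generalized Einstein metrics on $3$-dimensional Lie groups}, arXiv:2311.00380.

\bibitem{cfg} V. Cort\'es, M. Freibert, M. Galdeano: {\it Generalised Einstein metrics on Lie groups}, arXiv:2407.16562.

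\bibitem{ck} V. Cort\'es, D. Krusche: {\it Classification of generalized Einstein metrics on $3$-dimensional Lie groups}, arXiv:2206.01157.

\bibitem{fls} E. Fusi, R. A. Lafuente, J. Stanfield: {\it Homogeneous generalized Ricci flows II}, arXiv:2608.25619.

\bibitem{mario} M. Garcia-Fernandez: {\it Ricci flow, Killing spinors, and T-duality in generalized geometry}, Adv. Math. 350 (2019), 1059--1108.

\bibitem{gmm} E. Guadagnini, M. Martellini, M. Mintchev: {\it Scale invariant sigma models on homogeneous spaces}, Phys. Lett. B 194 (1987), 69.

\bibitem{ikop} D. Isra\"el, C. Kounnas, D. Orlando, P. M. Petropoulos: {\it Electric/magnetic deformations of $S^3$ and $AdS_3$, and geometric cosets}, and {\it Heterotic strings on homogeneous spaces}, Fortsch. Phys. 53 (2005).

\bibitem{lw} J. Lauret, C. Will: {\it Bismut Ricci flat generalized metrics on compact homogeneous spaces (including a Corrigendum)}, arXiv:2301.02335.

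\bibitem{ozeki} H. Ozeki: {\it On a transitive transformation group of a compact group manifold}, Osaka J. Math. 14 (1977), 519--531.

\bibitem{pr} F. Podest\`a, A. Raffero: {\it Bismut Ricci flat manifolds with symmetries}, arXiv:2202.00417.

\bibitem{rubio} R. Rubio: {\it $B_n$-generalized geometry and $G_2^2$-structures}, J. Geom. Phys. 73 (2013), 150--156.

\bibitem{sv} P. \v Severa, F. Valach: {\it Courant algebroids, Poisson--Lie T-duality, and type II supergravities}, Comm. Math. Phys. 375 (2020), 307--344.

\end{thebibliography}

\end{document}
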